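\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\NN}{\mathcal N}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\dz}{\,{\rm d}z}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\varrho}
\newcommand{\defe}{\textnormal{\texttt{def}}}
\newcommand{\data}{\textnormal{\texttt{data}}}
\newcommand{\datah}{\data_{\rm h}}
\newcommand{\datab}{\data_{\rm b}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator*{\osc}{osc}

\title[Gradient regularity in mixed problems]{A short proof of gradient regularity\\ in mixed local and nonlocal problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
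\subjclass[2020]{49N60, 35J60, 35R11}
\keywords{Regularity, mixed local and nonlocal operators, Morrey spaces}

\begin{document}

\begin{abstract}
De Filippis and Mingione proved that minimizers of
$$w\mapsto \int_{\Omega}[|Dw|^{p}-fw]\dx+\int_{\R^{n}}\int_{\R^{n}}\frac{|w(x)-w(y)|^{\gamma}}{|x-y|^{n+s\gamma}}\dx\dy\,,\qquad p>s\gamma\,,$$
are $C^{1,\alpha}$ in the interior and H\"older continuous up to the boundary. We derive their theorem from one elementary estimate of the nonlocal term in $W^{-1,p'}$, followed by a finite bootstrap in Morrey spaces.
\end{abstract}

\maketitle

\section{Introduction}

In an operator such as $-\Delta_p+(-\Delta_\gamma)^s$ with $p>s\gamma$, the local part dominates at small scales, and solutions should be as regular as those of the $p$-Laplace equation. For the linear theory we refer to \cite{BDVV}, and for H\"older estimates when $p=\gamma$ to \cite{GK,GL}. The expectation was fully confirmed by De Filippis and Mingione \cite{DM}. Their model is the functional
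\begin{equation}\label{model}
w\mapsto \int_{\Omega}[|Dw|^{p}-fw]\dx+\int_{\R^{n}}\int_{\R^{n}}\frac{|w(x)-w(y)|^{\gamma}}{|x-y|^{n+s\gamma}}\dx\dy\,.
\end{equation}
Throughout, $\Omega\subset\R^n$ is bounded and open, $n\ge2$, and
\begin{equation}\label{exps}
p,\gamma>1>s>0\,,\qquad p>s\gamma\,.
\end{equation}
The purpose of this note is to give a short proof of their theorem, which in the model case reads as follows.

\begin{theorem}\label{t1}
Let $u$ minimize \eqref{model} among the functions in $W^{1,p}_0(\Omega)\cap W^{s,\gamma}(\R^n)$ that vanish outside $\Omega$. Assume that $\partial\Omega\in C^1$ and that $f\in L^d(\Omega)$ with $d>n$. Then $u\in C^{0,\alpha}(\R^n)$ for every $\alpha<1$, and $Du$ is locally H\"older continuous in $\Omega$.
\end{theorem}

The proof in \cite{DM} follows the solution along concentric shrinking balls. Each ball interacts with all the larger ones, so the oscillation of $u$ has to be iterated together with a nonlocal tail. This requires mixed Caccioppoli inequalities, a decay lemma for tails and fractional interpolation. At the boundary the scheme is repeated after a global change of variables. Tail estimates are also central in the later works on boundary gradient regularity \cite{AC}, Calder\'on--Zygmund theory \cite{BKL} and systems \cite{AB}, and in the parabolic paper \cite{APT}, which dispenses with Caccioppoli inequalities. The range $p\le s\gamma$, not considered here, is treated in \cite{BT} by viscosity methods.

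Our observation is that larger balls can be replaced by \emph{translates of the same ball}. Write $y=x+z$ in the nonlocal term and freeze $z$. What remains pairs a difference quotient of $u$ with one of the test function. On a ball $B_r$, the former is controlled by the energy of $u$ on translates of $B_r$, and integration in $z$ then produces a factor $r^\sigma$ with $\sigma>0$. Consequently, for $\lambda<n$ and bounds that are locally uniform in the centre,
$$
\int_{B_r}|Du|^p\dx\lesssim r^\lambda\quad\Longrightarrow\quad \|\text{nonlocal term}\|_{W^{-1,p'}(B_r)}^{p'}\lesssim r^{\lambda+\sigma p'}\,.
$$
The local equation turns the conclusion into a better exponent $\lambda$ in the hypothesis. Starting from $\lambda=0$, finitely many steps give any $\lambda<n$, which is almost Lipschitz continuity. One further step gives the H\"older continuity of $Du$. The same estimate works at the boundary, and none of the tools listed above is needed.

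The local half of the argument is classical. It is the comparison method of Campanato, in the form given to it in \cite{GG,Man}. Comparing $u$ with solutions of the purely local equation, first for H\"older and then for gradient estimates, is the strategy of \cite{DM}, and the final choice of radii in Section \ref{sec6} is made as there. The use of boundedness to lower $\gamma$ to $\min\{p,\gamma\}$ appears in \cite[Section 2]{BKL}. No regularity result for nonlocal or mixed problems is used in the proofs. The textbook facts and local estimates that we do use are stated in Section \ref{sec2}.

\subsection{Assumptions and results}
We work under the structure conditions of \cite{DM}. Let $\mu\in[0,1]$ and $\Lambda\ge1$. The vector field $A\in C^0(\R^n;\R^n)\cap C^1(\R^n\setminus\{0\};\R^n)$, the function $\Psi\in C^0(\R)$ and the measurable kernel $K$ satisfy
\begin{equation}\label{ass}
\begin{cases}
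\ |A(\xi)|+(|\xi|^2+\mu^2)^{1/2}|\partial A(\xi)|\le\Lambda(|\xi|^2+\mu^2)^{(p-1)/2}\\
\ \partial A(\xi)\zeta\cdot\zeta\ge\Lambda^{-1}(|\xi|^2+\mu^2)^{(p-2)/2}|\zeta|^2\\
\ \Lambda^{-1}|t|^\gamma\le\Psi(t)t\le\Lambda|t|^\gamma\,,\qquad \Lambda^{-1}\le K(x,y)|x-y|^{n+s\gamma}\le\Lambda
\end{cases}
\end{equation}
for $\xi\ne0$, $\zeta\in\R^n$, $t\in\R$ and $x\ne y$. With $f\in L^n(\Omega)$, extended by zero, the equation is
\begin{equation}\label{el}
\int_\Omega A(Du)\cdot D\varphi\dx+\NN(u,\varphi)=\int_\Omega f\varphi\dx\,,
\end{equation}
where
$$
\NN(u,\varphi):=\int_{\R^n}\int_{\R^n}\Psi(u(x)-u(y))(\varphi(x)-\varphi(y))K(x,y)\dx\dy\,.
$$
A \emph{local solution} is a function $u\in W^{1,p}(\Omega)\cap W^{s,\gamma}(\R^n)$ that satisfies \eqref{el} for all $\varphi\in C_c^\infty(\Omega)$ and, in case $\gamma>p$, is bounded in $\Omega$. Next, let
$$
\X_0(\Omega):=\{w\in W^{s,\gamma}(\R^n)\colon w|_\Omega\in W^{1,p}_0(\Omega),\ w=0\text{ in }\R^n\setminus\Omega\}\,.
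$$
Given $g\in W^{1,p}(\Omega)\cap W^{s,\gamma}(\R^n)$, a \emph{solution with datum $g$} is a function $u\in g+\X_0(\Omega)$ that satisfies \eqref{el} for all $\varphi\in\X_0(\Omega)$. This covers the minimizers in $g+\X_0(\Omega)$ of the functionals
$$
w\mapsto\int_\Omega[F(Dw)-fw]\dx+\int_{\R^n}\int_{\R^n}\Phi(w(x)-w(y))K(x,y)\dx\dy
$$
studied in \cite{DM}, whose Euler--Lagrange equation is \eqref{el} with $A=\partial F$ and $\Psi=\Phi'$. For global regularity the assumption is
\begin{equation}\label{assg}
\begin{cases}
\ g\in W^{1,q}(\Omega)\cap W^{a,\chi}(\R^n)\,,\qquad q>p\,,\quad s<a<1\,,\quad\chi>\gamma\\
\ \kappa:=\min\{1-n/q,\ a-n/\chi\}>0\,.
\end{cases}
\end{equation}
Constants will depend on the lists
\begin{align*}
\datah&:=\big(n,p,s,\gamma,\Lambda,\|f\|_{L^n(\Omega)},\|Du\|_{L^p(\Omega)},\|u\|_{L^\gamma(\R^n)},\text{ and }\|u\|_{L^\infty(\Omega)}\text{ if }\gamma>p\big)\,,\\
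\datab&:=\big(n,p,s,\gamma,\Lambda,\Omega,\|f\|_{L^n(\Omega)},\|g\|_{W^{1,p}(\Omega)},\|g\|_{W^{s,\gamma}(\R^n)},\|g\|_{L^\infty(\R^n)}\big)\,,\\
\data&:=\big(\datab,q,a,\chi,\|g\|_{W^{1,q}(\Omega)},\|g\|_{W^{a,\chi}(\R^n)}\big)\,.
\end{align*}
Conditions \eqref{exps} and \eqref{ass} are always in force.

\begin{theorem}[Interior H\"older continuity]\label{t2}
Let $u$ be a local solution. For every $\alpha\in(0,1)$ and every open $\Omega_0\Subset\Omega$ we have $\|u\|_{C^{0,\alpha}(\Omega_0)}\le c(\datah,\alpha,\dist(\Omega_0,\partial\Omega))$.
\end{theorem}

\begin{theorem}[H\"older continuity across the boundary]\label{t3}
Let $\partial\Omega\in C^1$ and let $u$ be a solution with datum $g$. If \eqref{assg} holds, then $\|u\|_{C^{0,\kappa}(\R^n)}\le c(\data)$. If $g\in W^{1,\infty}(\R^n)$, then $u\in C^{0,\alpha}(\R^n)$ for every $\alpha<1$.
\end{theorem}

\begin{theorem}[Interior H\"older continuity of the gradient]\label{t4}
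Let $u$ be a local solution and let $f\in L^d(\Omega)$ with $d>n$. There is $\alpha\equiv\alpha(n,p,s,\gamma,\Lambda,d)\in(0,1)$ such that, for every open $\Omega_0\Subset\Omega$,
$$\|Du\|_{C^{0,\alpha}(\Omega_0)}\le c(\datah,d,\|f\|_{L^d(\Omega)},\dist(\Omega_0,\partial\Omega))\,.$$
\end{theorem}

When $\gamma\le p$, every solution with datum $g$ is a local solution. When $\gamma>p$ this is true if $g$ is bounded, and $\datah$ is then controlled by $\datab$; see Proposition \ref{bound}. Statements under purely local hypotheses on $u$ and $f$ follow by shrinking $\Omega$. Thus Theorems \ref{t2}--\ref{t4} contain Theorems 1--5 and 7 of \cite{DM}, in the numbering of the arXiv version. We do not reprove the remaining Theorem 6 there, which is an explicit form, involving tails, of the a priori estimate behind Theorem \ref{t2}.

\subsection{Remarks on the hypotheses}
Theorem \ref{t3} is slightly stronger than its counterpart in \cite{DM}, where $\partial\Omega\in C^{1,\alpha_b}$ and the exponent is any number below $\kappa$. For Lipschitz data, almost Lipschitz continuity in rough domains was already obtained in \cite{BKL}. The lower bounds on $\Psi$ and $K$ are used only in Proposition \ref{bound}, so the interior results need no coercivity of the nonlocal term. For $p=\gamma=2$ this was observed in \cite{AB}.

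\section{Preliminaries}\label{sec2}

\subsection{Notation}
The letter $c$ stands for a constant that may change from line to line. Balls appearing in the same formula are concentric unless we say otherwise, $(w)_B$ is the mean of $w$ on $B$, and $p'=p/(p-1)$. The norm of $C^{0,\alpha}$ includes the supremum norm, and $[w]_{s,\gamma}$ is the Gagliardo seminorm on $\R^n$. We set
$$
E(w,B):=\int_B(1+|Dw|)^p\dx\,,\qquad \delta_zw(x):=w(x+z)-w(x)\,,
$$
and
$$
t:=(\gamma-1)p'\,,\qquad m:=\min\{p,\gamma\}\,,\qquad \sigma_0:=\min\{m-s\gamma,1/2\}\,.
$$
By \eqref{exps}, $\sigma_0>0$.

\subsection{Finite differences}
\begin{lemma}\label{diff}
Let $0<|z|\le\ell\le1$ and $w\in W^{1,p}(B_{r+\ell})$. If $\gamma>p$, assume that $w$ is bounded. Then
$$
\int_{B_r}|\delta_zw|^t\dx\le c\,|z|^{(s\gamma-1+\sigma_0)p'}\sup_{|y|\le\ell}E(w,B_r+y)\,,
$$
where $c=1$ if $\gamma\le p$, and $c=(2\|w\|_{L^\infty})^{(\gamma-p)p'}$ otherwise.
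\end{lemma}
\begin{proof}
Since $(m-1)p'\le p$, for a.e.\ $x\in B_r$ we have
\begin{align*}
|\delta_zw(x)|^t\le c|\delta_zw(x)|^{(m-1)p'}&\le c|z|^{(m-1)p'}\Big(1+\frac{|\delta_zw(x)|}{|z|}\Big)^p\\
&\le c|z|^{(m-1)p'}\int_0^1(1+|Dw(x+\theta z)|)^p\,{\rm d}\theta\,.
\end{align*}
Integrate over $B_r$ and use $m\ge s\gamma+\sigma_0$.
\end{proof}

If $g\in W^{a,\chi}(\R^n)$ with $a\chi>n$, then
\begin{equation}\label{frac}
\|g\|_{C^{0,a-n/\chi}(\R^n)}\le c\|g\|_{W^{a,\chi}(\R^n)}\,,\qquad \|\delta_zg\|_{L^\chi(\R^n)}\le c|z|^a[g]_{a,\chi}\,.
\end{equation}
The first inequality is \cite[Theorem 8.2]{DPV}. For the second, raise $\|\delta_zg\|_{L^\chi}\le\|\delta_yg\|_{L^\chi}+\|\delta_{z-y}g\|_{L^\chi}$ to the power $\chi$ and average over $|y|<|z|$.

\subsection{Facts from the local theory}
Constants in this subsection depend only on $n,p,\Lambda$, unless indicated. The standard consequences of \eqref{ass} are
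\begin{equation}\label{mono}
\begin{gathered}
|A(\xi)|\le c(1+|\xi|)^{p-1}\,,\qquad |\xi|^p\le cA(\xi)\cdot\xi+c\,,\\
(\mu+|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2\le c(A(\xi)-A(\zeta))\cdot(\xi-\zeta)\,.
\end{gathered}
\end{equation}
They imply that, for every $\eps\in(0,1)$,
\begin{equation}\label{monoeps}
|\xi-\zeta|^p\le\eps(1+|\xi|+|\zeta|)^p+c\eps^{-1}(A(\xi)-A(\zeta))\cdot(\xi-\zeta)\,.
\end{equation}
This is clear for $p\ge2$. If $p<2$ and the left side exceeds the first term on the right, then $(\mu+|\xi|+|\zeta|)^{p-2}\ge\eps^{(2-p)/p}|\xi-\zeta|^{p-2}\ge\eps|\xi-\zeta|^{p-2}$, and \eqref{mono} applies.

We call $h$ \emph{$A$-harmonic} if $\diver A(Dh)=0$ weakly. If $U$ is bounded and open and $v\in W^{1,p}(U)$, the theory of monotone operators gives a unique $A$-harmonic $h\in v+W^{1,p}_0(U)$. We shall use three classical results.

\smallskip\noindent\emph{Interior estimates} (\cite{DB,Man,Lie}; see also \cite[Theorem 4.1]{Ant}). There is $\alpha_0\equiv\alpha_0(n,p,\Lambda)\in(0,1)$ such that, if $h\in W^{1,p}(B_r)$ is $A$-harmonic and $\rr\le r/2$, then
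\begin{equation}\label{harm}
\sup_{B_{r/2}}|Dh|^p\le cr^{-n}E(h,B_r)\,,\qquad \Big(\osc_{B_\rr}Dh\Big)^p\le c\Big(\frac\rr r\Big)^{\alpha_0p}r^{-n}E(h,B_r)\,.
\end{equation}

\smallskip\noindent\emph{De Giorgi's bound} (\cite[Theorem 7.2]{Giu}). Suppose that $w\in W^{1,p}(B_1)$ satisfies
\begin{equation}\label{dg}
\int_{B_1}\eta^p|D(w-k)_+|^p\dx\le c_0\int_{\{w>k\}}\big(|D\eta|^p(w-k)^p+\eta^p\big)\dx
\end{equation}
for all $k\ge0$ and all $0\le\eta\in C_c^\infty(B_1)$. Then $\sup_{B_{1/2}}w\le c(n,p,c_0)(\|w\|_{L^p(B_1)}+1)$.

\smallskip\noindent\emph{Campanato's criterion} (\cite[Chapter 2]{Giu}). Let $S$ be open and $\alpha\in(0,1)$. Suppose that $\|w\|_{L^1(B_{r_0}(x_0))}\le M$ and $\fint_{B_r(x_0)}|w-(w)_{B_r(x_0)}|\dx\le Mr^\alpha$ for all $x_0\in S$ and $r\le r_0$. Then $\|w\|_{C^{0,\alpha}(S)}\le c(n,\alpha,r_0)M$. By Poincar\'e's inequality, the bound on the mean oscillation follows from $E(w,B_r(x_0))\le cr^{n-p(1-\alpha)}$.

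\smallskip
Finally, the embedding $W^{1,1}_0\subset L^{n/(n-1)}$ gives, for bounded open $U$ and $\varphi\in W^{1,p}_0(U)$,
\begin{equation}\label{fest}
\int_U|f\varphi|\dx\le c\|f\|_{L^n(U)}\|D\varphi\|_{L^1(U)}\le c\|f\|_{L^n(U)}|U|^{1/p'}\|D\varphi\|_{L^p(U)}\,.
\end{equation}

\subsection{Global boundedness}
The following is \cite[Proposition 2.1]{DM}. We include a proof by Stampacchia's truncation method.

\begin{proposition}\label{bound}
If $u$ is a solution with datum $g\in L^\infty(\R^n)$, then
$$\|Du\|_{L^p(\Omega)}+\|u\|_{L^\infty(\R^n)}+\|u\|_{L^\gamma(\R^n)}\le c(\datab)\,.$$
\end{proposition}
\begin{proof}
Test \eqref{el} with $u-g$. Young's inequality gives $\Psi(b)(b-b')\ge-c|b'|^\gamma$ for $b,b'\in\R$, so $\NN(u,u-g)\ge-c[g]_{s,\gamma}^\gamma$. By \eqref{mono}, \eqref{fest} and Young's inequality, $\|Du\|_{L^p(\Omega)}\le c$.

For $k\ge k_0:=\|g\|_{L^\infty}$ let $\varphi:=(u-k)_+\in\X_0(\Omega)$ and $S_k:=\{u>k\}\subset\Omega$. As $\varphi$ is a non-decreasing function of $u$, we have $\NN(u,\varphi)\ge0$. Hence \eqref{mono} and \eqref{fest} give $\|D\varphi\|_{L^p}^p\le c|S_k|+c\|D\varphi\|_{L^1}$. By Young's inequality, $\|D\varphi\|_{L^p}^p\le c|S_k|$ and $\|D\varphi\|_{L^1}\le c|S_k|$. Therefore
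$$
Y(k):=\int_\Omega(u-k)_+\dx\le c|S_k|^{1/n}\|D\varphi\|_{L^1}\le c|S_k|^{1+1/n}\,.
$$
Since $Y'(k)=-|S_k|$ a.e., we get $(Y^{1/(n+1)})'\le-1/c$ as long as $Y>0$. Also $Y(k_0)\le c|\Omega|^{1+1/n}$, so $Y$ vanishes at a level bounded by $c(\datab)$. The same argument applies to $-u$, with $A,\Psi$ replaced by $-A(-\,\cdot),-\Psi(-\,\cdot)$. The $L^\gamma$ bound follows because $u=g$ outside $\Omega$.
\end{proof}

\section{An integral quantity measuring the defect}

For a ball $B$, we measure how far $u$ is from being $A$-harmonic in $B\cap\Omega$ by
$$
\defe(B):=\sup\Big\{\Big|\int_\Omega A(Du)\cdot D\varphi\dx\Big|^{p'}\colon\varphi\in C_c^\infty(B\cap\Omega),\ \|D\varphi\|_{L^p}\le1\Big\}\,.
$$
By density, the supremum does not change if $\varphi$ ranges in $W^{1,p}_0(B\cap\Omega)$. Hence only smooth functions have to be inserted in $\NN$. Apart from Proposition \ref{bound}, the next lemma is the only place where the nonlocal term appears.

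\begin{lemma}\label{key}
Let $u$ be a local solution, $\sigma\in(0,1)$ and $0<2r\le\ell\le1$. Let $B\subset\R^n$ be any ball of radius $r$, and assume that
\begin{equation}\label{keyhyp}
\int_B|\delta_zu|^t\dx\le M|z|^{(s\gamma-1+\sigma)p'}\qquad\text{for }0<|z|\le\ell\,.
\end{equation}
Then, with $c\equiv c(\datah,\sigma,\ell)$,
\begin{equation}\label{keyest}
\defe(B)\le cr^{\sigma p'}(M+r^n)+cr^n\|f\|_{L^n(B)}^{p'}\,.
\end{equation}
\end{lemma}
\begin{proof}
Let $\varphi\in C_c^\infty(B\cap\Omega)$ with $\|D\varphi\|_{L^p}\le1$. Then $\|\varphi\|_{L^p}\le cr$ and $\|\delta_z\varphi\|_{L^p(\R^n)}\le c\min\{|z|,r\}$. The function $|u(x)-u(y)|^{\gamma-1}|\varphi(x)-\varphi(y)|$ is symmetric and vanishes unless $x$ or $y$ lies in $B$. Thus
$$
|\NN(u,\varphi)|\le2\Lambda^2\int_{\R^n}\int_B|\delta_zu|^{\gamma-1}|\delta_z\varphi|\dx\,\frac{{\rm d}z}{|z|^{n+s\gamma}}=:2\Lambda^2\big[\mathrm{(I)}+\mathrm{(II)}\big]\,,
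$$
where (I) and (II) correspond to $|z|\le\ell$ and $|z|>\ell$. H\"older's inequality in $x$ and \eqref{keyhyp} give
$$
\mathrm{(I)}\le cM^{1/p'}\int_{\R^n}\frac{\min\{|z|,r\}}{|z|^{n+1-\sigma}}\dz=cM^{1/p'}r^\sigma\,.
$$
In (II) we have $\delta_z\varphi=-\varphi$ on $B$, because $|z|>2r$. Since $u\in L^\gamma(\R^n)$, for a.e.\ $x\in B$
$$
\int_{|z|>\ell}\frac{|\delta_zu(x)|^{\gamma-1}}{|z|^{n+s\gamma}}\dz\le c|u(x)|^{\gamma-1}+c\le c\int_{|z|\le\ell}|\delta_zu(x)|^{\gamma-1}\dz+c\,.
$$
For the last step, average $|u(x)|^{\gamma-1}\le c|\delta_zu(x)|^{\gamma-1}+c|u(x+z)|^{\gamma-1}$ over $|z|\le\ell$. By Minkowski's inequality, \eqref{keyhyp} and $s\gamma-1+\sigma>-1$, the right side has $L^{p'}(B)$ norm at most $c(M^{1/p'}+r^{n/p'})$. Hence
$$
\mathrm{(II)}\le cr\big(M^{1/p'}+r^{n/p'}\big)\le cr^\sigma\big(M^{1/p'}+r^{n/p'}\big)\,.
$$
Now \eqref{keyest} follows from \eqref{el} and \eqref{fest}.
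\end{proof}

\section{Proof of Theorem \ref{t2}}

Steps 1 and 2 will be used again at the boundary, so we state them for $v:=u-g$ with $g\in W^{1,p}(\Omega)$. For the interior results $g=0$ and $v=u$. Balls not contained in $\Omega$ are considered only when $v\in W^{1,p}_0(\Omega)$, and $v$ is then extended by zero.

\subsection{Step 1: Comparison}
Given a ball $B$, let $U:=B\cap\Omega$. The \emph{replacement} of $v$ in $B$ is the $A$-harmonic function $h\in v+W^{1,p}_0(U)$, extended by $h=v$ outside $U$. Set $N:=2\max\{p,p'\}$.

\begin{lemma}\label{comp}
There is $c\equiv c(n,p,\Lambda)$ such that $E(h,B)\le cE(v,B)$ and, for all $\eps\in(0,1)$,
$$
\int_B|Dv-Dh|^p\dx\le c\eps E(v,B)+c\eps^{-N}\Big(\defe(B)+\int_U|Dg|^p\dx\Big)\,.
$$
\end{lemma}
\begin{proof}
Let $w:=v-h\in W^{1,p}_0(U)$. The first claim follows from $\int_UA(Dh)\cdot Dw\dx=0$, \eqref{mono} and Young's inequality. Put $S:=\|1+|Dv|+|Dh|+|Dg|\|_{L^p(U)}$. Since $Du-Dh=Dw+Dg$,
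\begin{align*}
\int_U(A(Du)-A(Dh))\cdot(Du-Dh)\dx&=\int_U\big[A(Du)\cdot Dw+(A(Du)-A(Dh))\cdot Dg\big]\dx\\
&\le\defe(B)^{1/p'}S+cS^{p-1}\|Dg\|_{L^p(U)}\,.
\end{align*}
Then \eqref{monoeps} and Young's inequality give
$$
\int_U|Du-Dh|^p\dx\le3\eps S^p+c\eps^{1-2p'}\defe(B)+c\eps^{1-2p}\|Dg\|^p_{L^p(U)}\,.
$$
To conclude, use $|Dw|\le|Du-Dh|+|Dg|$ and $S^p\le cE(v,B)+c\|Dg\|_{L^p(U)}^p$.
\end{proof}

\subsection{Step 2: Morrey decay}
Fix a centre $x_0$ and a radius $R\le1$. Suppose that there are a constant $c_0$ and, for each $\tau\in(0,1/32]$, a radius $r_\tau\in(0,1]$, such that the replacement $h$ of $v$ in $B_r$ satisfies
\begin{equation}\label{decay}
E(h,B_{\tau r})\le c_0\tau^nE(h,B_r)\qquad\text{whenever }r\le\min\{R,r_\tau\}\,.
\end{equation}
If $B_R\subset\Omega$, this holds by \eqref{harm}, with $c_0\equiv c_0(n,p,\Lambda)$ and $r_\tau=1$.

\begin{lemma}\label{morrey}
Assume \eqref{decay} and let $0<\lambda<n$. If
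$$\defe(B_r)+\int_{B_r\cap\Omega}|Dg|^p\dx\le Mr^\lambda\qquad\text{for all }r\le R\,,$$
then $E(v,B_r)\le c\big(R^{-\lambda}E(v,B_R)+M\big)r^\lambda$ for all $r\le R$. The constant depends only on $n,p,\Lambda,\lambda,c_0$ and the radii $r_\tau$.
\end{lemma}
\begin{proof}
For $r\le R':=\min\{R,r_\tau\}$, estimate \eqref{decay} and Lemma \ref{comp} with $\eps=\tau^n$ give
$$
E(v,B_{\tau r})\le cE(h,B_{\tau r})+c\int_{B_r}|Dv-Dh|^p\dx\le c_1\tau^nE(v,B_r)+c\tau^{-nN}Mr^\lambda\,,
$$
with $c_1$ independent of $\tau$. Fix $\tau$ so that $c_1\tau^{n-\lambda}\le1/2$. Then $\phi(r):=r^{-\lambda}E(v,B_r)$ satisfies $\phi(\tau r)\le\phi(r)/2+cM$, whence $\phi(\tau^kR')\le\phi(R')+2cM$ for all $k\in\mathbb N$. The claim follows because $r\mapsto E(v,B_r)$ is non-decreasing and $R/R'\le1/r_\tau$.
\end{proof}

\subsection{Step 3: Bootstrap and conclusion}
For $\ell\in(0,1]$ let $\Omega_\ell:=\{x\in\Omega\colon\dist(x,\partial\Omega)>\ell\}$.

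\begin{proposition}\label{boot}
Let $u$ be a local solution, $0\le\lambda<n$ and $\ell\in(0,1]$. For $x_0\in\Omega_\ell$, and with $c\equiv c(\datah,\lambda,\ell)$,
\begin{align}
E(u,B_r(x_0))&\le cr^\lambda&&\text{for }r\le\ell\,,\label{boot1}\\
\defe(B_r(x_0))&\le cr^{\lambda+\sigma_0p'}+cr^n\|f\|^{p'}_{L^n(B_r(x_0))}&&\text{for }r\le\ell/4\,.\label{boot2}
\end{align}
\end{proposition}
\begin{proof}
For $\lambda=0$, \eqref{boot1} is trivial. Suppose that \eqref{boot1} holds for some $\lambda$ and all $\ell$. Let $x_0\in\Omega_\ell$ and $r\le\ell/4$. The balls $B_r(x_0)+y$ with $|y|\le\ell/2$ are centred in $\Omega_{\ell/2}$. By Lemma \ref{diff}, condition \eqref{keyhyp} therefore holds with $\sigma=\sigma_0$, $M=cr^\lambda$, and $\ell/2$ in place of $\ell$. Lemma \ref{key} gives \eqref{boot2} for the same $\lambda$.

In particular, $\defe(B_r(x_0))\le cr^{\lambda'}$ whenever $0<\lambda'<n$ and $\lambda'\le\lambda+\sigma_0p'$. Lemma \ref{morrey}, with $g=0$ and $R=\ell/4$, yields \eqref{boot1} with exponent $\lambda'$; the range $\ell/4<r\le\ell$ is trivial. The gain $\sigma_0p'$ does not depend on $\lambda$, so every $\lambda<n$ is reached in finitely many steps.
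\end{proof}

Theorem \ref{t2} follows from \eqref{boot1}, with $\lambda=\max\{n-p(1-\alpha),0\}$, and Campanato's criterion. \qed

\section{Proof of Theorem \ref{t3}}

Here $v:=u-g\in W^{1,p}_0(\Omega)\subset W^{1,p}(\R^n)$. Assume \eqref{assg}. By \eqref{frac} and Proposition \ref{bound}, the functions $g$, $u$ and $v$ are bounded, $u$ is a local solution, and $\datah$ is controlled by $\data$. To repeat the bootstrap we need \eqref{decay} at boundary points, and a bound for $\delta_zg$.

\subsection{Step 1: $A$-harmonic functions at the boundary}
Since $\partial\Omega$ is compact and of class $C^1$, for each $\tau>0$ there is $r_\tau\in(0,1]$ such that
\begin{equation}\label{flat}
\Omega\cap B_r(x_0)\subset\{x\colon(x-x_0)\cdot e<\tau r\}\qquad\text{for }x_0\in\partial\Omega\,,\ r\le r_\tau\,,
\end{equation}
where $e$ is the outer unit normal at $x_0$. This is all we use about $\partial\Omega$. The next proof is the classical exterior sphere argument.

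\begin{lemma}\label{bdry}
If $x_0\in\partial\Omega$, then \eqref{decay} holds for every $R\le1$, with these radii $r_\tau$ and with $c_0\equiv c_0(n,p,\Lambda)$.
\end{lemma}
\begin{proof}
The replacement $h$ belongs to $W^{1,p}_0(\Omega)$. Passing to $h(x_0+rx)/r$, which does not change $A$, we may assume $x_0=0$ and $r=1$. Let $L:=E(h,B_1)^{1/p}\ge|B_1|^{1/p}$. By \eqref{flat}, $h$ vanishes on $B_1\cap\{x\cdot e>1/2\}$, so $\|h\|_{L^p(B_1)}\le cL$ by Poincar\'e's inequality. For $k\ge0$ and $0\le\eta\in C_c^\infty(B_1)$, the functions $\eta^p(\pm h-k)_+$ lie in $W^{1,p}_0(\Omega\cap B_1)$. Testing with them and using \eqref{mono} shows that $\pm h$ satisfy \eqref{dg}. Hence $|h|\le c_*L$ in $B_{1/2}$, with $c_*\equiv c_*(n,p,\Lambda)$.

Let $y:=(1/8+\tau)e$ and $V:=\Omega\cap B_{1/4}(y)$. Since $\tau\le1/32$, we have $B_{2\tau}\subset B_{1/4}(y)\subset B_{1/2}$. By \eqref{flat}, $|x-y|>1/8$ in $V$. Define
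$$
b(x):=c_*L\big(8^j-|x-y|^{-j}\big)\,,\qquad j:=n\Lambda^2\,.
$$
Near $\overline V$ this function is smooth and $Db\ne0$. With $\zeta:=(x-y)/|x-y|$, \eqref{ass} gives
$$
\diver A(Db)=c_*Lj|x-y|^{-j-2}\big[\operatorname{tr}\partial A(Db)-(j+2)\,\partial A(Db)\zeta\cdot\zeta\big]\le0\,.
$$
Moreover, $b>0$ in $V$, and $b\ge c_*L\ge h$ at the points of $V$ with $|x-y|\ge1/5$. Thus $(h-b)_+\in W^{1,p}_0(V)$. Testing with this function gives
$$\int_{V\cap\{h>b\}}(A(Dh)-A(Db))\cdot(Dh-Db)\dx\le0\,,$$
so $h\le b$ in $V$ by \eqref{mono}. In the same way $-h\le b$, since $-A(-\,\cdot)$ also satisfies \eqref{ass}.

In $B_{2\tau}$ we have $|x-y|\le1/8+3\tau$, and therefore $|h|\le cL\tau$. Apply \eqref{dg} to $\pm h$, with $k=0$ and a cut-off between $B_\tau$ and $B_{2\tau}$. This gives $E(h,B_\tau)\le c\tau^nL^p$.
\end{proof}

\subsection{Step 2: The datum}
Set $\lambda_*:=n-p(1-\kappa)<n$.

\begin{lemma}\label{datum}
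There are $\sigma\in(0,\sigma_0]$ and $c$, depending on $\data$, such that for every ball of radius $r\le1$ and for $0<|z|\le1$
$$
\int_{B_r\cap\Omega}|Dg|^p\dx\le cr^{\lambda_*}\,,\qquad\int_{B_r}|\delta_zg|^t\dx\le cr^{\lambda_*}|z|^{(s\gamma-1+\sigma)p'}\,.
$$
\end{lemma}
\begin{proof}
The first bound follows from H\"older's inequality and $n/q\le1-\kappa$. For the second, let $\nu:=\min\{t,\chi,p/a\}$. The boundedness of $g$, H\"older's inequality and \eqref{frac} give
$$
\int_{B_r}|\delta_zg|^t\dx\le c\int_{B_r}|\delta_zg|^\nu\dx\le cr^{n-n\nu/\chi}|z|^{a\nu}\,.
$$
Since $n/\chi\le a-\kappa\le a(1-\kappa)$ and $\nu\le p/a$, we have $n-n\nu/\chi\ge\lambda_*$. The number $a\nu/p'$ equals one of
$$a(\gamma-1)\,,\qquad a\chi/p'\,,\qquad p-1\,.$$
Each of these exceeds $s\gamma-1$: indeed $a(\gamma-1)>s\gamma-s$, $a\chi/p'>s\gamma-s\gamma/p$, and $p>s\gamma$. We can take $\sigma:=\min\{\sigma_0,\,a\nu/p'+1-s\gamma\}$.
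\end{proof}

\subsection{Step 3: Completion of the proof}
We claim that
\begin{equation}\label{glob}
E(v,B_r(x_0))\le cr^\lambda\qquad\text{for all }x_0\in\R^n\text{ and }r\le1
\end{equation}
holds with $\lambda=\lambda_*$ and $c\equiv c(\data)$. It holds for every $\lambda\le0$ by Proposition \ref{bound}. It therefore suffices to show that \eqref{glob} for some $\lambda\in[0,\lambda_*)$ implies \eqref{glob} for $\lambda':=\min\{\lambda+\sigma p',\lambda_*\}$.

Write $\delta_zu=\delta_zv+\delta_zg$. Lemma \ref{diff} applied to $v$, together with Lemma \ref{datum}, gives \eqref{keyhyp} with $\ell=1$ and $M=cr^\lambda$. By Lemmas \ref{key} and \ref{datum},
$$
\defe(B_r(x_0))+\int_{B_r(x_0)\cap\Omega}|Dg|^p\dx\le cr^{\lambda'}\qquad\text{for all }x_0\in\R^n\text{ and }r\le1/2\,.
$$
Lemmas \ref{morrey} and \ref{bdry} now give $E(v,B_r(x_0))\le cr^{\lambda'}$ for $x_0\in\partial\Omega$ and $r\le1/2$. For a general centre $x_0$ we may assume $r\le1/4$, larger radii being trivial. Let $\rr:=\dist(x_0,\partial\Omega)$.
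\begin{itemize}
\item If $\rr\le r$, then $B_r(x_0)$ lies in a ball of radius $2r$ centred on $\partial\Omega$, and the bound follows.
\item If $\rr>r$ and $x_0\notin\Omega$, then $Dv=0$ in $B_r(x_0)$.
\item If $\rr>r$ and $x_0\in\Omega$, let $R:=\min\{\rr,1/4\}$. Then $E(v,B_R(x_0))\le cR^{\lambda'}$, by the first case if $R=\rr$ and trivially if $R=1/4$. As $B_R(x_0)\subset\Omega$, Lemma \ref{morrey} applies.
\end{itemize}
This proves the claim. Campanato's criterion gives $\|v\|_{C^{0,\kappa}(\R^n)}\le c(\data)$. By \eqref{frac}, the same bound holds for $u=v+g$.

Finally, \eqref{assg} was used only through the following facts: $g\in C^{0,\kappa}(\R^n)$, $Dg\in L^q(\Omega)$, and $\|\delta_zg\|_{L^\chi(B)}\le c|z|^a$ for $|z|\le1$ and all unit balls $B$. If $g\in W^{1,\infty}(\R^n)$, they hold for all finite $q,\chi$ and all $a<1$. Then $\kappa$ can be taken as close to $1$ as we wish. \qed

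\section{Proof of Theorems \ref{t4} and \ref{t1}}\label{sec6}

With $N$ as in Lemma \ref{comp} and $\alpha_0$ as in \eqref{harm}, define
$$
\beta:=\frac{p'}{N+1}\min\Big\{\frac{\sigma_0}2,\,1-\frac nd\Big\}\,,\qquad\theta:=\frac\beta{n+\alpha_0p}\,,\qquad\omega:=\frac{\theta\alpha_0p}2\,.
$$
Note that $0<\omega<\beta<\min\{1,\sigma_0p'/2\}$. Let $x_0\in\Omega_\ell$ and $r\le\ell/4$, and let $h$ be the replacement of $u$ in $B_r\equiv B_r(x_0)$. Proposition \ref{boot} with $\lambda=n-\omega$, and the inequality $\|f\|_{L^n(B_r)}\le cr^{1-n/d}\|f\|_{L^d(\Omega)}$, give
$$
E(u,B_r)\le cr^{n-\omega}\,,\qquad\defe(B_r)\le cr^{n+(N+1)\beta}\,.
$$
Lemma \ref{comp} with $g=0$ and $\eps=r^\beta$ then yields
$$
E(h,B_r)\le cr^{n-\omega}\,,\qquad\int_{B_r}|Du-Dh|^p\dx\le cr^{n-\omega+\beta}\,.
$$
By \eqref{harm}, for $\rr\le r/2$,
\begin{align*}
\fint_{B_\rr}|Du-(Du)_{B_\rr}|^p\dx&\le c\Big(\osc_{B_\rr}Dh\Big)^p+c\rr^{-n}\int_{B_r}|Du-Dh|^p\dx\\
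&\le cr^{-\omega}\Big[\Big(\frac\rr r\Big)^{\alpha_0p}+\Big(\frac r\rr\Big)^nr^\beta\Big]\,.
\end{align*}
Choose $\rr=r^{1+\theta}/2$. Both terms in the bracket are then at most $cr^{2\omega}$. Hence
$$
\fint_{B_\rr(x_0)}|Du-(Du)_{B_\rr(x_0)}|^p\dx\le c\rr^{\alpha p}\,,\qquad\alpha:=\frac{\theta\alpha_0}{2(1+\theta)}\,,
$$
for all $x_0\in\Omega_\ell$ and $\rr\le(\ell/4)^{1+\theta}/2$, where $c\equiv c(\datah,d,\|f\|_{L^d(\Omega)},\ell)$. Campanato's criterion completes the proof of Theorem \ref{t4}.

A minimizer as in Theorem \ref{t1} is a solution with datum $g=0$, for $A(\xi)=p|\xi|^{p-2}\xi$, $\Psi(b)=\gamma|b|^{\gamma-2}b$ and $K(x,y)=|x-y|^{-n-s\gamma}$. By Proposition \ref{bound} it is also a local solution. Theorem \ref{t1} thus follows from Theorems \ref{t3} and \ref{t4}. \qed

\end{document}
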